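\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Ade}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\lies}{\mathfrak s}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$p$-adic Rankin-Selberg convolutions]{A short construction of $p$-adic Rankin-Selberg convolutions over number fields}
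\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Januszewski's theorem on the $\pp$-adic interpolation of twisted Rankin-Selberg $L$-values for $\GL_{n+1}\times\GL_n$ over a number field. Its hardest step, the local Birch lemma, is reduced to one change of variables and one identity for the triangular matrix of ones.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of Birch, Manin and Mazur, the construction of a $p$-adic $L$-function from modular symbols has had three parts. One expresses twisted $L$-values as sums of periods, organizes the periods into a distribution by a Hecke relation, and bounds their denominators by topology. For $\GL_{n+1}\times\GL_n$ over $\QQ$ this was done by Kazhdan, Mazur and Schmidt \cite{KMS,Sch}, under a restriction on the twisting characters. Januszewski \cite{J11} lifted the restriction and treated all number fields. The purpose of this note is to give a short proof of his theorem.

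Here is the statement. Let $k$ be a number field, and let $\pi$ and $\sigma$ be cuspidal automorphic representations of $\GL_{n+1}$ and $\GL_n$ over $k$, unramified at a prime $\pp$ of norm $q$. There is a distribution $\mu$ on the ray class group of conductor $\pp^\infty$ such that
$$
\int\chi\,d\mu=\Omega(\chi_\infty)\cdot\bigl(q^{(n^3-n)/6}\kappa^{-1}\bigr)^m\cdot
\gamma(\chi_\pp)^{n(n+1)/2}\cdot L(\tfrac12,(\pi\otimes\chi)\times\sigma)
$$
for all Hecke characters $\chi$ of finite order and conductor $\pp^m$, $m\ge1$ (Theorem~\ref{thm:dist}). Here $\gamma$ is a Gauss sum, $\kappa$ is a monomial in the Hecke roots at $\pp$, and $\Omega$ is a normalized archimedean zeta integral, which depends on $\chi$ only through its signs. If $\pi$ and $\sigma$ occur in cohomology with constant coefficients, a cohomological choice at infinity makes the values of $\mu$ algebraic, with denominator dividing $\kappa^m$ at level $\pp^m$. In the ordinary case $\mu$ is therefore a measure (Theorem~\ref{thm:alg}). That $\Omega\neq0$ for this choice was open in \cite{J11} and is now a theorem of Sun \cite{Sun}.

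The main difficulty is the evaluation of the zeta integral at $\pp$, the \emph{local Birch lemma}. We know of two methods for general $n$. That of \cite[\S2]{J11}, extended in \cite{J15,J17}, refines the Iwasawa decomposition, determines representatives and volumes of the double cosets, counts torus orbits among them, and evaluates the resulting sums with several families of auxiliary matrices. That of Li, Liu, Su and Sun \cite{LLSS} compares the zeta integral with an integral over an open orbit. It uses Godement sections, recursively defined orbit representatives and an analysis of convergence. It also covers unramified twists, which are not part of the theorem above, and it serves the more general construction of Liu and Sun \cite{LS}.

From \cite{J11} we keep the idea of an induction on $n$ in which the diagonal torus produces $n$ Gauss sums at each step. What we add is a formulation in which nothing else has to be done. We assume only invariance under integral \emph{lower triangular} matrices, and we use the coordinates
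$$
\begin{pmatrix}g&\\&1\end{pmatrix}\cdot S\cdot\diag(y_1,\dots,y_n),
$$
where $S$ is the lower triangular matrix of ones. The Gauss sums make the last factor a scalar. The induction then closes by identity \eqref{eq:S}, which says that a tail sum is the total minus a head sum. No cosets or representations occur, and the proof takes under a page.

The other steps are short forms of known arguments. As in \cite{Mah,J15}, we integrate over the whole symmetric space of $\GL_n$, so no integration along fibers is needed. The distribution relation is proved by the open orbit argument formalized by Loeffler \cite{Loe} (see also \cite{Sch}). Here the relevant subgroups are explicit boxes, and one volume computation gives both the relation and the bound on denominators. The standard vector supported on the big cell replaces the factorization of the Hecke polynomial (cf.\ \cite[\S1]{J17}). As in \cite{J15}, a suitable normalization removes all hypotheses on the class group. We use no result of these papers. The general facts on Rankin-Selberg integrals and cuspidal cohomology that we need are stated where they enter.

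\section*{Notation}

In $\GL_N$ we have the upper unipotent subgroup $U_N$, the lower triangular subgroup $B_N^-$ and the antidiagonal permutation matrix $w_N$. We write $\lambda(g)$ for the sum of the entries in the last row of $g$ (zero if $N=0$), $\mathbf e$ for a column of ones, and
$$
j(g)=\begin{pmatrix}g&0\\0&1\end{pmatrix},\qquad
h_N=\begin{pmatrix}w_N&\mathbf e\\0&1\end{pmatrix},\qquad
t_N(x)=\diag(x^N,\dots,x^2,x).
$$
We put $c_N=N(N+1)(N+2)/6$. Then $c_N=c_{N-1}+N(N+1)/2$, and $c_N$ is the sum of $l-i$ over $1\le i<l\le N+1$.

Let $G=\GL_{n+1}\times\GL_n$, $U=U_{n+1}\times U_n$ and $B^-=B^-_{n+1}\times B^-_n$. We embed $H=\GL_n$ in $G$ by $g\mapsto(j(g),g)$. Groups act on functions by right translation.

The ad\`ele ring of $k$ is $\Ade=k_\infty\times\Ade_{\rm f}$. We write $F=k_\pp$, with integers $\OO$ and uniformizer $\varpi$. The Iwahori subgroup of $\GL_N(\OO)$ consists of the matrices that are upper triangular modulo $\pp$, and $I$ is the corresponding subgroup of $G(\OO)$. We give $\OO$ and $U_N(\OO)$ volume $1$, and on $\GL_N(F)$ we use
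$$
dg=|\det g|^{-N}\prod dg_{il}.
$$
At finite places $v\ne\pp$ we give $\GL_n(\OO_v)$ and $U_n(\OO_v)$ volume $1$.

A \emph{$\psi$-Whittaker function} on $\GL_N(F)$ is a locally constant function with $W(ug)=\psi(\sum u_{i,i+1})W(g)$ for $u\in U_N(F)$. For such a function on $\GL_{N+1}(F)$ we have
\begin{equation}\label{eq:h}
W(j(g)h_Nx)=\psi(\lambda(g))\,W(j(gw_N)x),
\end{equation}
because $j(g)h_N=\left(\begin{smallmatrix}1&g\mathbf e\\0&1\end{smallmatrix}\right)j(gw_N)$.

\section{Modular symbols for $\GL_{n+1}\times\GL_n$}\label{sec:symbols}

Let $C_N$ be the identity component of the standard maximal compact subgroup of $\GL_N(k_\infty)$, let $C=C_{n+1}\times C_n$, and let $A=\RR_{>0}^2$ be the group of positive real scalars in $G(k_\infty)$. For compact open subgroups $K\subseteq G(\Ade_{\rm f})$ and $K'\subseteq H(\Ade_{\rm f})$ put
$$
X_K=G(k)\backslash G(\Ade)/CAK,\qquad Y_{K'}=H(k)\backslash H(\Ade)/C_nK'.
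$$
We take the levels neat, so that these are manifolds. If $k$ has $r_1$ real and $r_2$ complex places, the dimension of $Y_{K'}$ is $b=r_1n(n+1)/2+r_2n^2$.

Let $\lies=\Lie G(k_\infty)/\Lie(CA)$. Fix a generator $o$ of the line
$$
\textstyle\bigwedge^b\bigl(\Lie H(k_\infty)/\Lie C_n\bigr)\subseteq\bigwedge^b\lies .
$$
It orients $Y_{K'}$, and with $\vol(C_n)=1$ it fixes a Haar measure on $H(k_\infty)$. A differential form $\eta$ on $X_K$ is a $C$-equivariant function on $G(k)\backslash G(\Ade)/AK$ with values in the complex dual of $\bigwedge^\bullet\lies$. In degree $b$ we put $\varphi_\eta(g)=\eta(g)(o)$.

A form $\eta$ is \emph{fast decreasing} if the coefficients of $\eta$ and $d\eta$ decrease rapidly on Siegel sets. By Borel \cite[Theorem 5.2]{Bor}, the inclusion of the compactly supported forms into the fast decreasing ones is an isomorphism on cohomology. So a closed fast decreasing form has a class $[\eta]\in H_{\rm c}^\bullet(X_K,\CC)$.

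\begin{proposition}\label{prop:symbol}
Let $R\subseteq\CC$ be a subring and $\eta$ a closed fast decreasing $b$-form whose class comes from $H^b_{\rm c}(X_K,R)$. Let $a\in G(\Ade_{\rm f})$ satisfy $a^{-1}K'a\subseteq K$, and let $D\subseteq H(k)\backslash H(\Ade)$ be the preimage of a union $Y$ of components of $Y_{K'}$. Then
$$
\vol(K')^{-1}\int_D\varphi_\eta(ga)\,dg\in R .
$$
\end{proposition}

\begin{proof}
This number is $\int_Y\iota^*\eta$ for the map $\iota:Y_{K'}\to X_K$, $g\mapsto ga$. To control $\iota$ at infinity, use the standard adelic height to define
$$
\nu(g)=|\det g|^{-1/N}\inf_{0\ne x\in k^N}\|xg\|,\qquad g\in\GL_N(k)\backslash\GL_N(\Ade).
$$
Let $g$ lie in a Siegel set, with diagonal part $(a_1,\dots,a_N)$, so that $|a_i|\gg|a_{i+1}|$. If $x_i$ is the first nonzero entry of $x$, then $\|xg\|\ge|a_i|$, with equality for $i=N$. Hence $\nu(g)\asymp|a_N|\,|a_1\cdots a_N|^{-1/N}$. Thus $\nu$ is bounded, it is bounded away from $0$ on compact sets, and rapidly decreasing functions are $O(\nu^r)$ for every $r$. A fixed right translation changes $\nu$ by a bounded factor.

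Now let $g\in H(\Ade)$ and $\delta=|\det g|$. The vectors $(0,\dots,0,1)$ and $(x,0)$ give $\nu(j(g))\le\delta^{-1/(n+1)}$ and $\nu(j(g))\le\delta^{1/(n^2+n)}\nu(g)$. Therefore
\begin{equation}\label{eq:height}
\nu(j(g))^{n^2+n}\ll\min(\delta,\delta^{-1}).
\end{equation}
We have $Y_{K'}=Y^1\times\RR_{>0}$, where $Y^1$ is complete of finite volume and the second coordinate is $\delta$. If $\iota(g)$ stays in a compact set, so does the $Y^1$-coordinate of $g$, by the second factor of $G$, and so does $\delta$, by \eqref{eq:height}. So $\iota$ is proper. By \eqref{eq:height} again, fast decreasing forms pull back to integrable forms.

Write $\eta=\eta_{\rm c}+d\beta$ with $\eta_{\rm c}$ compactly supported and $\beta$ fast decreasing. Since $Y$ is complete and both $\iota^*\beta$ and $d\iota^*\beta$ are integrable, Stokes' theorem in the form of \cite{Gaf} gives $\int_Yd\iota^*\beta=0$. What remains, $\int_Y\iota^*\eta_{\rm c}$, is the value of $\iota^*[\eta]$ on the fundamental class of $Y$, and lies in $R$.
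\end{proof}

\section{The local Birch lemma}

In this section $F$ may be any nonarchimedean local field. Let $\psi$ be an additive character of conductor $\OO$, and $\chi$ a quasi-character of $F^\times$ of conductor $f\OO\ne\OO$. The Gauss sum
$$
\gamma(\chi)=\sum_{x\in(\OO/f\OO)^\times}\chi(x/f)\,\psi(x/f)
$$
does not depend on the generator $f$. Recall the classical formula
\begin{equation}\label{eq:gauss}
\int_{a\OO^\times}\chi(y)\psi(y)\,dy=
\begin{cases}\gamma(\chi)&\text{if }|a|=|f|^{-1},\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:local}
Let $n\ge0$, and let $W$ and $V$ be $\psi$- and $\psi^{-1}$-Whittaker functions on $\GL_n(F)$, both right invariant under $B_n^-(\OO)$. If
$$
J_n(W,V)=\int_{U_n(F)\backslash\GL_n(F)}\psi(\lambda(g))\,W(gw_n)\,V(g)\,\chi(\det g)\,dg
$$
converges absolutely, then
$$
J_n(W,V)=|f|^{c_n}\,\gamma(\chi)^{n(n+1)/2}\,W(t_n(f)^{-1})\,V(t_n(f)^{-1}).
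$$
\end{theorem}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. Let $S\in B_n^-(\OO)$ have all entries on and below the diagonal equal to $1$. Row $i$ of $Sw_n$ has its ones in the last $i$ places. For $i<n$ it is therefore row $n$ of $S$ minus row $n-i$ of $S$. In other words
\begin{equation}\label{eq:S}
Sw_n=\begin{pmatrix}-w_{n-1}&\mathbf e\\0&1\end{pmatrix}S\;\in\;h_{n-1}\,B_n^-(\OO).
\end{equation}

Outside a null set, an element of $\GL_n(F)$ has last row $(y_1,\dots,y_n)\in(F^\times)^n$. It is then uniquely of the form
$$
\begin{pmatrix}g&x\\0&1\end{pmatrix}Sy,\qquad g\in\GL_{n-1}(F),\quad x\in F^{n-1},\quad y=\diag(y_1,\dots,y_n).
$$
Right multiplication by $Sy$ on the first $n-1$ rows has Jacobian $|\det y|^{n-1}$. So the Haar measure is $|\det g\det y|^{-1}dx\,dg\,dy_1\cdots dy_n$. Dividing by $U_n(F)$ we obtain
$$
J_n(W,V)=\int_{(F^\times)^n}\Phi(y)\prod_{i=1}^n\chi(y_i)\psi(y_i)\,dy_i,
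$$
where
$$
\Phi(y)=\int_{U_{n-1}(F)\backslash\GL_{n-1}(F)}W(j(g)Syw_n)\,V(j(g)Sy)\,\frac{\chi(\det g)}{|\det g\det y|}\,dg .
$$
As $W$ and $V$ are invariant under diagonal matrices of units, the last integrand depends on $y$ only through the $|y_i|$. In particular $\Phi(y)$ converges absolutely for every $y$, and \eqref{eq:gauss} gives
$$
J_n(W,V)=\gamma(\chi)^n\,\Phi(f^{-1}\mathbf 1_n).
$$

The matrix $y=f^{-1}\mathbf 1_n$ is central. So \eqref{eq:S} and \eqref{eq:h} give
$$
W(j(g)Syw_n)=\psi(\lambda(g))\,W(f^{-1}j(gw_{n-1})),\qquad V(j(g)Sy)=V(f^{-1}j(g)).
$$
Put $W'(g)=W(f^{-1}j(g))$ and $V'(g)=|\det g|^{-1}V(f^{-1}j(g))$. These satisfy the hypotheses for $n-1$, and we have shown that
$$
J_n(W,V)=|f|^n\,\gamma(\chi)^n\,J_{n-1}(W',V').
$$
The theorem follows by induction, since $f\cdot j(t_{n-1}(f))=t_n(f)$ and $|\det t_{n-1}(f)|=|f|^{n(n-1)/2}$, and since $n+n(n-1)/2+c_{n-1}=c_n$.
\end{proof}

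If $w$ is Iwahori invariant, then $g\mapsto w(g\,t_n(f))$ is $B_n^-(\OO)$-invariant, because $t_n(f)^{-1}B_n^-(\OO)t_n(f)$ lies in the Iwahori subgroup. Applying the theorem to such translates and substituting $g\mapsto g\,t_n(f)^{-1}$ gives the original form of the lemma.

\begin{corollary}
Let $w$ and $v$ be Iwahori invariant $\psi$- and $\psi^{-1}$-Whittaker functions on $\GL_n(F)$, and write $t_f=t_n(f)$. In the case of absolute convergence,
\begin{multline*}
\int_{U_n(F)\backslash\GL_n(F)}\psi(\lambda(gt_f^{-1}))\,w(gt_f^{-1}w_nt_f)\,v(g)\,\chi(\det g)\,dg\\
=|f|^{c_n}\bigl(\chi(f)\gamma(\chi)\bigr)^{n(n+1)/2}\,w(1)\,v(1).
\end{multline*}
\end{corollary}

\begin{remark}
This is \cite[Theorem 2.1]{J11}. To compare, restrict $w$ from the larger group to $\GL_n$, absorb the power of $|\det g|$ into $\chi$, and divide by $\vol(\GL_n(\OO))=\prod_{i=1}^n(1-q^{-i})$. If the integral is read as a sum over $U_n(F)\backslash\GL_n(F)/\GL_n(\OO)$, no convergence hypothesis is needed: apply the corollary with $v$ cut off to one double coset at a time.
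\end{remark}

\section{The global Birch lemma}

From now on $n\ge1$, and $\Pi=\pi\otimes\sigma$ is an irreducible cuspidal automorphic representation of $G(\Ade)$, unramified at $\pp$. Choose a character $\psi$ of $k\backslash\Ade$ with conductor $\OO$ at $\pp$. We identify each $\Pi_v$ with its Whittaker model for the character $\psi\otimes\psi^{-1}$ of $U$. For $W_v\in\Pi_v$ put
$$
Z_v(s,W_v,\chi_v)=\int_{U_n(k_v)\backslash H(k_v)}W_v(g)\,\chi_v(\det g)\,|\det g|^{s-1/2}\,dg .
$$
These integrals converge absolutely for $\operatorname{Re}s\gg0$. Our $L$-functions include the archimedean factors. We use the following basic facts \cite{JPSS,JS90,Cog}.

\begin{itemize}
\item[(R1)] Let $\varphi\in\Pi$ have Whittaker function $\otimes_vW_v$. Then
$$
\int_{H(k)\backslash H(\Ade)}\varphi(g)\,\chi(\det g)\,|\det g|^{s-1/2}\,dg
$$
converges absolutely and is entire in $s$. For a suitable measure on $U_n(k_\infty)$ it equals $\prod_vZ_v(s,W_v,\chi_v)$ when $\operatorname{Re}s\gg0$.
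\item[(R2)] For $v$ finite of norm $q_v$, the integrals $Z_v(s,W_v,1)$ form the fractional ideal $L(s,\pi_v\times\sigma_v)\,\CC[q_v^{\pm s}]$. Call $W_v$ \emph{good} if its integral is $L(s,\pi_v\times\sigma_v)$. For almost all $v$ the normalized spherical vector is good.
\item[(R3)] The quotient $Z_\infty(s,W_\infty,\chi_\infty)/L(s,(\pi_\infty\otimes\chi_\infty)\times\sigma_\infty)$ is entire.
\end{itemize}

Choose any $W_\infty$, an $I$-invariant $W_\pp$, and good vectors $W_v$ at the other places, almost all of them spherical. Let $\varphi$ be the resulting cusp form, and let $\Omega(\chi_\infty)$ be the value at $s=\frac12$ of the quotient in (R3). Put
$$
\xi=(h_n,\mathbf 1_n)\in G(\OO),\qquad t=t_n(\varpi)\in H(F)\subseteq G(F).
$$

\begin{theorem}\label{thm:global}
For a Hecke character $\chi$ of finite order and conductor $\pp^m$, $m\ge1$,
\begin{multline*}
\int_{H(k)\backslash H(\Ade)}\varphi(g\xi t^m)\,\chi(\det g)\,dg\\
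=\Omega(\chi_\infty)\,W_\pp(1)\,q^{-mc_n}\,\gamma(\chi_\pp)^{n(n+1)/2}\,L(\tfrac12,(\pi\otimes\chi)\times\sigma).
\end{multline*}
\end{theorem}

\begin{proof}
Apply (R1) to $\xi t^m\varphi$. At a finite place $v\ne\pp$ the unramified character $\chi_v$ only shifts $s$, so $Z_v$ is the twisted $L$-factor. At $\pp$ the twisted $L$-factor is $1$. By linearity we may assume that $W_\pp=w\otimes w'$ with $w$ and $w'$ Iwahori invariant. By \eqref{eq:h}, the integral at $\pp$ is $J_n(W,V)$ for
$$
W(g)=w(j(gt^m)),\qquad V(g)=w'(gt^m)\,|\det g|^{s-1/2}.
$$
Theorem~\ref{thm:local} with $f=\varpi^m$ evaluates it as
$$
q^{-mc_n}\,\gamma(\chi_\pp)^{n(n+1)/2}\,W_\pp(1)\,|\det t^{-m}|^{s-1/2}.
$$
Now continue analytically to $s=\frac12$.
\end{proof}

\section{A Hecke relation and the distribution}

The \emph{Hecke roots} of an unramified representation of $\GL_N(F)$ are its Satake parameters multiplied by $q^{(N-1)/2}$. Let $\alpha_1,\dots,\alpha_{n+1}$ and $\beta_1,\dots,\beta_n$ be those of $\pi_\pp$ and $\sigma_\pp$, in any order. Put
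$$
\kappa=\prod_{i=1}^n\bigl(q^{1-i}\alpha_i\cdot q^{1-i}\beta_i\bigr)^{n+1-i},\qquad
T=\sum_{u\in U(\OO)/tU(\OO)t^{-1}}ut .
$$

\begin{lemma}\label{lem:eigen}
There is an $I$-invariant $W_\pp\in\Pi_\pp$ with $TW_\pp=\kappa W_\pp$ and $W_\pp(1)=1$.
\end{lemma}

\begin{proof}
A generic unramified representation is a full principal series, for any order of its parameters \cite[Theorem 9.7]{Zel}. So $\Pi_\pp$ is isomorphic to the space of smooth functions on $G(F)$ with
$$
\Psi((x,x')g)=\prod_i(q^{1-i}\alpha_i)^{\ord x_{ii}}\prod_i(q^{1-i}\beta_i)^{\ord x'_{ii}}\cdot\Psi(g),\qquad(x,x')\in B^-(F).
$$
On functions supported in the big cell $B^-(F)U(F)$, the Whittaker functional is integration over $U(F)$ against the inverse of the Whittaker character.

Let $\Psi$ be the $I$-invariant function with support $B^-(F)I=B^-(F)U(\OO)$ and $\Psi(1)=1$. On $U(F)$ it is the indicator function of $U(\OO)$, so its Whittaker function takes the value $1$ at $1$. The function $t\Psi$ is also supported in the big cell, and on $U(F)$ it is $\kappa$ times the indicator function of $tU(\OO)t^{-1}$. Hence $T\Psi=\kappa\Psi$.
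\end{proof}

Let $d=c_n+c_{n-1}$, so that $(U(\OO):tU(\OO)t^{-1})=q^d$. For $m\ge1$ put
$$
K_m=G(\OO)\cap t^mG(\OO)t^{-m},\qquad H_m=H(F)\cap\xi K_m\xi^{-1}.
$$
An element of $G(\OO)$ lies in $K_m$ if and only if, in both components, its $(i,l)$ entry lies in $\pp^{m(l-i)}$ for all $i<l$. Note that $t^{-m}K_mt^m\subseteq I$.

\begin{lemma}\label{lem:hecke}
We have $\det H_m\subseteq1+\pp^m$ and $\vol(H_m)=q^{-md}$. Every $I$-invariant vector $\varphi$ satisfies
\begin{equation}\label{eq:hecke}
\sum_{g\in H_m/H_{m+1}}g\,\xi t^{m+1}\varphi=\xi t^m\,T\varphi .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in H(F)$ we have
$$
\xi^{-1}g\xi=\left(\begin{pmatrix}w_ngw_n&w_n(g\mathbf e-\mathbf e)\\0&1\end{pmatrix},\;g\right).
$$
Hence $H_m$ is defined by the conditions
$$
g_{il}\in\pp^{m|i-l|}\quad(i\ne l),\qquad g_{i1}+\dots+g_{in}\in1+\pp^{mi}\quad(1\le i\le n),
$$
which force $g\equiv\mathbf 1_n\bmod\pp^m$. The off-diagonal entries and the row sums are unimodular coordinates on the space of matrices. As $2c_{n-1}+n(n+1)/2=d$, the volume is $q^{-md}$.

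Gaussian elimination gives $K_m=t^mU(\OO)t^{-m}\cdot B^-(\OO)$. So the $q^d$ elements $t^mut^{-m}$, with $u$ as in the definition of $T$, represent $K_m/K_{m+1}$. Since $K_{m+1}$ fixes $t^{m+1}\varphi$, this shows that
$$
\sum_{x\in K_m/K_{m+1}}x\,t^{m+1}\varphi=t^m\,T\varphi .
$$
The map $g\mapsto\xi^{-1}g\xi$ injects $H_m/H_{m+1}$ into $K_m/K_{m+1}$. Both sets have $q^d$ elements, so it is a bijection, and \eqref{eq:hecke} follows.
\end{proof}

Let $\Theta$ be the projective limit of the ray class groups
$$
\Theta_m=k^\times\backslash\Ade^\times/(k_\infty^\times)^0\,(1+\pp^m)\prod_{v\nmid\pp\infty}\OO_v^\times .
$$
For $x\in\Theta_m$ let $D(x)\subseteq H(k)\backslash H(\Ade)$ be its preimage under the determinant. Form $\varphi$ as in the previous section, with $W_\pp$ as in Lemma~\ref{lem:eigen}, and define
\begin{equation}\label{eq:mu}
\mu(x)=\kappa^{-m}\,q^{md}\int_{D(x)}\varphi(g\xi t^m)\,dg,\qquad x\in\Theta_m,\quad m\ge1 .
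\end{equation}

\begin{theorem}\label{thm:dist}
Formula \eqref{eq:mu} defines a distribution $\mu$ on $\Theta$. For every Hecke character $\chi$ of finite order and conductor $\pp^m$, $m\ge1$,
$$
\int_\Theta\chi\,d\mu=\Omega(\chi_\infty)\,\bigl(q^{(n^3-n)/6}\kappa^{-1}\bigr)^m\,
\gamma(\chi_\pp)^{n(n+1)/2}\,L(\tfrac12,(\pi\otimes\chi)\times\sigma).
$$
\end{theorem}

\begin{proof}
For $x\in\Theta_m$ the set $D(x)$ is stable under $H_m$. Integrating \eqref{eq:hecke} over it gives
$$
q^d\int_{D(x)}\varphi(g\xi t^{m+1})\,dg=\kappa\int_{D(x)}\varphi(g\xi t^m)\,dg .
$$
This says that $\mu(x)$ is the sum of the $\mu(x')$ over the $x'\in\Theta_{m+1}$ above $x$. The interpolation formula is Theorem~\ref{thm:global}, since $d-c_n=(n^3-n)/6$.
\end{proof}

\begin{remark}
In \cite[Theorems 4.4 and 4.7]{J11} our $n+1$ is called $n$, and $\chi_\infty$ is trivial. The constant $\delta(\pi,\sigma)$ there is absorbed in our normalizations of $W_\pp$ and $dg$. Our $\kappa$ is the product of the two eigenvalues there, times the central character of $\sigma$ at $\varpi$, which is trivial in \cite[\S5]{J11}. The Gauss sum there is $\chi_\pp(f)\gamma(\chi_\pp)$, which depends on $f$. For $f=\varpi^m$ the difference is a factor $\chi_\pp(\det t)^m$, and the hypotheses on the class group in \cite{J11} serve to control this translation by $\det t$. With the intrinsic Gauss sum they are not needed.
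\end{remark}

\section{Algebraicity and boundedness}

Assume now that $\Pi$ is cohomological, that is, $H^\bullet(\mathfrak g,CA;\Pi_\infty)\ne0$ for $\mathfrak g=\Lie G(k_\infty)$. Let $\Delta=\pi_0(H(k_\infty))\cong\{\pm1\}^{r_1}$, and write $H^b_{\rm c}(X,\cdot)=\varinjlim_KH^b_{\rm c}(X_K,\cdot)$. We need three standard facts on cuspidal cohomology.

\begin{itemize}
\item[(C1)] The field of rationality $\QQ(\pi,\sigma)$ of $\Pi_{\rm f}$ is a number field, and the finite components $\Pi_v$ have models over it \cite[Proposition 3.1, Th\'eor\`eme 3.13]{Clo}. Hence the Hecke roots are algebraic, and $E=\QQ(\pi,\sigma)(\kappa)$ is a number field.
\item[(C2)] The lowest nonzero cohomology group of $\Pi_\infty$ is
$$
\textstyle M=H^b(\mathfrak g,CA;\Pi_\infty)=\Hom_C(\bigwedge^b\lies,\Pi_\infty).
$$
It is a direct sum of lines $M_\varepsilon$, one for each character $\varepsilon$ of $\Delta$. See \cite[Lemme 3.14]{Clo} or \cite[\S1]{Sun}, and apply the K\"unneth formula.
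\item[(C3)] For $\omega\in M$ and $W_{\rm f}\in\Pi_{\rm f}$, the tensor $\omega\otimes W_{\rm f}$ defines a closed fast decreasing form $\eta$, and $\varphi_\eta$ is the cusp form with Whittaker function $\omega(o)\otimes W_{\rm f}$. Passing to classes gives a $\Delta$-equivariant isomorphism
$$
M\cong\Hom_{G(\Ade_{\rm f})}\bigl(\Pi_{\rm f},H^b_{\rm c}(X,\CC)\bigr).
$$
\end{itemize}
In (C3) injectivity is due to Borel \cite[\S5]{Bor}. The dimensions agree by multiplicity one and Poincar\'e duality, because the finite part of a cuspidal representation of $G(\Ade)$ is never a subquotient of Eisenstein cohomology \cite{FS,JS81}.

A nonzero complex multiple of an $E$-model of $\Pi_v$ is again an $E$-model. This freedom lets us make the test vectors rational. The Galois action used in the proof is the usual one, cf.\ \cite{Mah,RS}.

\begin{lemma}\label{lem:rational}
For each finite $v$, some $E$-model $\Pi_{v,E}\subseteq\Pi_v$ contains a vector as in Lemma~\ref{lem:eigen} if $v=\pp$, and a good vector if $v\ne\pp$. For almost all $v$ this may be taken to be the normalized spherical vector.
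\end{lemma}

\begin{proof}
Start with any model. The spherical line is defined over $E$, which settles almost all $v$. The $\kappa$-eigenspace of $T$ in $\Pi_\pp^I$ is also defined over $E$. By Lemma~\ref{lem:eigen} it contains a rational vector with $W(1)\neq0$, and we rescale.

For the remaining $v$, write $Z_v(s,W,1)=\sum_rz_r(W)Q^r$ with $Q=q_v^{1/2-s}$. Here $z_r(W)$ is the integral of $W$ over the part $\ord\det g=r$ of $U_n(k_v)\backslash H(k_v)$. There $W$ has compact support, so $z_r(W)$ is a finite sum of values of $W$ with rational weights. Given $\tau\in\Aut(\CC/E)$, choose $a\in\OO_v^\times$ with $\tau(\psi_v(x))=\psi_v(ax)$, and put
$$
W^\tau(g)=\tau\bigl(W(t_n(a)^{-1}g)\bigr).
$$
On $\Pi_{v,E}$ this is an $E$-linear $G(k_v)$-map into the Whittaker functions for $\psi\otimes\psi^{-1}$. By uniqueness of Whittaker models it is multiplication by a constant $\rho_\tau$. Thus $\tau(z_r(W))=z_r(W^\tau)=\rho_\tau z_r(W)$ for all $r$ and all $W\in\Pi_{v,E}$. So the ratios of these numbers lie in $E$, and after rescaling the model they all lie in $E$.

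The ideal in (R2) is then stable under $\Aut(\CC/E)$. Its generator $L(s,\pi_v\times\sigma_v)$, the only one in $1+Q\,\CC[[Q]]$, therefore has coefficients in $E$. Write it as a complex linear combination of integrals of rational vectors. Applying an $E$-linear projection $\CC\to E$ to the coefficients gives a rational good vector.
\end{proof}

Fix a place of $\overline\QQ\subseteq\CC$ above the residue characteristic of $\pp$. The representations $\pi$ and $\sigma$ are \emph{ordinary} at $\pp$ if the Hecke roots can be ordered so that $q^{1-i}\alpha_i$ for $i\le n$ and $q^{1-i}\beta_i$ for $i\le n-1$ are units at this place. In that case we use this order. The product $\prod_{i\le n}q^{1-i}\beta_i$ is a value of the central character of $\sigma$, which has finite order. So $\kappa$ is then a unit at the chosen place.

\begin{theorem}\label{thm:alg}
Choose the finite test vectors as in Lemma~\ref{lem:rational}. There are generators $\omega_\varepsilon$ of the lines $M_\varepsilon$ such that, for $W_\infty=\sum_\varepsilon\omega_\varepsilon(o)$, the distribution of Theorem~\ref{thm:dist} satisfies
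$$
\mu(x)\in\kappa^{-m}\OO_E\qquad\text{for all }m\ge1,\ x\in\Theta_m .
$$
In particular $\mu$ takes values in $E$. If $\pi$ and $\sigma$ are ordinary at $\pp$, these values are integral at the chosen place, and $\mu$ is a $\pp$-adic measure.
\end{theorem}

\begin{proof}
Our vector $W_{\rm f}=\otimes_vW_v$ lies in the $E$-model $\Pi_{{\rm f},E}=\otimes_v'\Pi_{v,E}$. This model is a cyclic module, so homomorphisms out of it commute with extension of scalars. By (C3) each $M_\varepsilon$ therefore has a generator $\omega_\varepsilon$ that maps $\Pi_{{\rm f},E}$ into $H^b_{\rm c}(X,E)$. Let $\eta$ be the form defined by $\sum_\varepsilon\omega_\varepsilon\otimes W_{\rm f}$. Then $\varphi_\eta=\varphi$.

Choose a neat level $K=I\cdot K^\pp$ fixing $W_{\rm f}$, so that $[\eta]\in H^b_{\rm c}(X_K,E)$. The group $H^\pp=K^\pp\cap H(\Ade_{\rm f})$ has rational volume in the prime-to-$\pp$ part of $H(\Ade_{\rm f})$. After multiplying the $\omega_\varepsilon$ by a positive integer, we may assume that the class of $\vol(H^\pp)\,\eta$ comes from $H^b_{\rm c}(X_K,\OO_E)$. None of these choices involves $m$.

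Apply Proposition~\ref{prop:symbol} to $\vol(H^\pp)\,\eta$ with $a=\xi t^m$, $K'=H_mH^\pp$ and $D=D(x)$. This is allowed because $a^{-1}H_ma\subseteq t^{-m}K_mt^m\subseteq I$ and $\det K'$ is trivial in $\Theta_m$. As $\vol(H_m)=q^{-md}$, the conclusion is that $\kappa^m\mu(x)\in\OO_E$.
\end{proof}

\begin{remark}
The quantity $\Omega(\chi_\infty)$ attached to $W_\infty=\omega(o)$ is a linear form in $\omega\in M$. It transforms by a character of $\Delta$, so it vanishes on all lines $M_\varepsilon$ but one. Sun's theorem \cite{Sun}, applied to $\pi\otimes\chi$ and $\sigma$ at each archimedean place, says that this linear form is not zero. Hence the choice in Theorem~\ref{thm:alg} gives $\Omega(\chi_\infty)\ne0$ for every $\chi_\infty$.
\end{remark}

\end{document}
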